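\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathbb E}
\newcommand{\st}{\operatorname{st}}
\newcommand{\forb}{\operatorname{forb}}

\title{The dual Sauer--Shelah exponent is $(1-o(1))2^k$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $V_k(n)$ be the largest size of a family of subsets of an $n$-element set in which no $k$ members have all $2^k$ regions of their Venn diagram non-empty. Keevash, Leader, Long and Wagner proved that $V_3(n)=\Theta(n^3)$ and conjectured that $V_k(n)=\Theta(n^{2^{k-1}-1})$ in general. The best known lower and upper exponents were $2^{k-1}-1$ and $2^k-2k+1$. We disprove the conjecture for every $k\ge17$ and determine the exponent asymptotically: it lies between
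\[
2^k-O\!\left(2^k\,\frac{\log\log k}{\log k}\right)
\qquad\text{and}\qquad 2^k-\Omega(1.61^k).
\]
We also determine asymptotically the exponent needed to force any given number $r=2^{k-o(k)}$ of regions. Finally, we show that the Anstee--Sali conjecture fails for almost every matrix with a fixed number $k\ge17$ of columns, and that the exponent it predicts can be wrong by a factor $2-o(1)$, which is asymptotically the largest possible.
\end{abstract}

\section{Introduction}

Given sets $F_1,\dots,F_k\subseteq[n]$, the \emph{pattern} of a point $x$ is $\{j:x\in F_j\}$. The points with a given pattern form a \emph{region}. The sets form a \emph{$k$-Venn diagram} if all $2^k$ regions are non-empty. Let $V_k(n)$ be the largest size of a family $\F\subseteq2^{[n]}$ containing no $k$-Venn diagram, that is, of dual VC-dimension less than $k$. Determining $V_k(n)$ is the problem of finding a dual version of the Sauer--Shelah lemma \cite{Sauer,Shelah}. In all bounds on sizes of families, the size of the ground set tends to infinity and implied constants may depend on the other parameters.

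\paragraph{Previous results.}
Each set in a $k$-Venn diagram has at least $2^{k-1}$ points, so $V_k(n)=\Omega(n^{2^{k-1}-1})$. A family that shatters $2^k$ points contains a $k$-Venn diagram \cite{Assouad}, so the Sauer--Shelah lemma gives $V_k(n)=O(n^{2^k-1})$. Gupta, Lee and Li \cite{GLL} proved $V_3(n)=O(n^{3.75})$ in their work on minimum cuts. Keevash, Leader, Long and Wagner \cite{KLLW} proved $V_3(n)=\Theta(n^3)$. They asked for the order of $V_k(n)$ in general, and conjectured that
\begin{equation}\label{eq:conj}
V_k(n)=\Theta\big(n^{2^{k-1}-1}\big).
\end{equation}
Recently D\v{z}avoronok, Reizin and \v{S}o\v{s}ovi\v{c}ka \cite{DRS} proved $V_k(n)=O(n^{2^k-2k+1})$ for $k\ge3$, and they too expected \eqref{eq:conj} to hold. The known lower and upper exponents thus differed by a factor $2-o(1)$.

\paragraph{New results.}
We remove this factor and improve both bounds. Put
\[
\Gamma_k=\frac1{32}\sqrt{\binom{k}{\lfloor k/3\rfloor}\binom{\lfloor k/2\rfloor}{\lfloor k/3\rfloor}}.
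\]
By Stirling's formula, $\Gamma_k=\Theta\big(k^{-1/2}(27/4)^{k/4}\big)=\Omega(1.61^k)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that the following hold for every $k\ge3$.
\begin{enumerate}
\item[(a)] $V_k(n)=\Omega\big(n^{(1-C\ln\ln k/\ln k)\,2^k}\big)$.
\item[(b)] If $k\ge17$, then $V_k(n)=\Omega\big(n^{0.502\cdot2^k}\big)$. In particular, \eqref{eq:conj} is false.
\item[(c)] $V_k(n)=O\big(n^{2^k-1-\Gamma_k}\big)$.
\end{enumerate}
\end{theorem}

So the exponent of $V_k(n)$ is $(1-o(1))2^k$ as $k\to\infty$, twice the conjectured value. We do not determine the exact exponent for any individual $k\ge4$.

It is also asked in \cite{DRS} how many regions can be forced at a given exponent. Let $V_k(n,r)$ be the largest size of a family on $[n]$ in which any $k$ members, not necessarily distinct, have fewer than $r$ non-empty regions. Write
\[
\varepsilon_t=\frac{3+\ln t}{t}.
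\]

\begin{theorem}\label{thm:partial}
Let $t,k,r$ be integers with $t\ge8$, $k\ge5\cdot2^t$ and $2^{k-k/(t2^t)}\le r\le2^k$. Then
\[
V_k(n,r)=\Omega\big(n^{(1-\varepsilon_t)r}\big)
\qquad\text{and}\qquad V_k(n,r)=O(n^{r-1}).
\]
In particular, the exponent is $(1-o(1))r$ whenever $k\to\infty$ and $r=2^{k-o(k)}$.
\end{theorem}

For example, $n^{2^{k-1}}$ sets were conjectured to force all $2^k$ regions. In fact they force only a proportion $1/2+o(1)$ of them.

Conjecture \eqref{eq:conj} is a case of the Anstee--Sali conjecture \cite{AS,survey}. A family \emph{contains} a $v\times k$ zero-one matrix $M$ if some $v$ distinct points and $k$ distinct members have incidence matrix $M$. Let $\forb(n,M)$ be the largest size of a family on $[n]$ that does not contain $M$. To form a \emph{$p$-fold product}, split $[n]$ into $p$ nearly equal parts. On each part choose a \emph{factor} of one of three types: the singletons, their complements, or a maximal chain. Then take all unions of one member from each factor. Let $X(M)$ be the least $p$ such that every $p$-fold product contains $M$ when $n$ is large. Anstee and Sali conjectured that $\forb(n,M)=\Theta(n^{X(M)-1})$. This was recently disproved using a different configuration, an extension of the four-cycle \cite{C4}.

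We always have $X(M)\ge v/2$. Indeed, any column of $M$ has at least $v/2$ ones or at least $v/2$ zeros, so we may use only singleton factors or only their complements. Also $\forb(n,M)=O(n^v)$ for every $v$-rowed $M$, by a theorem of F\"uredi (see \cite{survey}). Hence $\forb(n,M)=O(n^{2X(M)})$. Our last theorem shows that the constant $2$ here is optimal, and that counterexamples to the conjecture are typical.

\begin{theorem}\label{thm:AS}
Fix $k\ge17$, and let $M$ be a uniformly random $v\times k$ zero-one matrix. With probability tending to $1$ as $v\to\infty$,
\[
X(M)=\big(\tfrac12+o(1)\big)v
\qquad\text{and}\qquad
\forb(n,M)=\Omega(n^{\beta_kv}),
\]
where $\beta_k=\max\{0.502,\ 1-C\ln\ln k/\ln k\}$ and $C$ is an absolute constant.
\end{theorem}

\paragraph{Methods.}
Each set of a Venn diagram covers only half of the regions. However, $t$ random regions lie in a common set with probability $1-(1-2^{-t})^k$. For $t$ a little below $\log_2k$, the $t$-uniform shadow of a Venn diagram is therefore nearly complete on $2^k$ points. A random $t$-uniform hypergraph that is too sparse to contain this shadow can still have $n^{(1-o(1))2^k}$ cliques of slightly smaller size, and these cliques form our family.

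Taking cliques of a random graph or hypergraph is a standard device in generalized Tur\'an problems \cite{AlonS,KMV}. Conlon, Piga and Sch\"ulke \cite{CPS} relate clique counts to Tur\'an problems for simplicial complexes, and Bukh and Goaoc \cite{BG} use random complexes to study shatter functions.

For the upper bound we first reduce to \emph{downsets}, that is, families closed under taking subsets. We then view the Cauchy--Schwarz argument behind Erd\H{o}s's box theorem \cite{Erdos} as a random walk in which each step doubles or deletes a block of points. The saving in the exponent is proportional to the standard deviation of this walk.

\paragraph{Results used.}
Write $\F|_S=\{F\cap S:F\in\F\}$. The family $\F$ \emph{shatters} $S$ if $\F|_S=2^S$. We use Pajor's lemma \cite{Pajor}: every finite family $\F$ shatters at least $|\F|$ sets. It implies the Sauer--Shelah lemma: a family on $y$ points that shatters no set of size greater than $d$ has at most $\sum_{i\le d}\binom yi\le(y+1)^d$ members.

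\section{The lower bounds}

Let $H$ be a hypergraph with finite vertex set $U$. Its \emph{$t$-shadow} $\partial_tH$ is the set of $t$-subsets of $U$ that are contained in an edge. An \emph{embedding} of $H$ in a family $\F\subseteq2^{[n]}$ is an injection $\phi:U\to[n]$ such that the image of every edge is contained in a member of $\F$.

For $U\subseteq2^{[k]}$, let $H_U$ be the hypergraph on $U$ with edges
\[
E_j=\{A\in U:j\in A\},\qquad j\in[k].
\]
Suppose that $F_1,\dots,F_k\in\F$ and that every $A\in U$ is the pattern of some point $\phi(A)$. Then $\phi$ is an embedding of $H_U$ in $\F$, and $\phi^{-1}(F_j)=E_j$ for all $j$.

\begin{lemma}\label{lem:random}
Fix integers $s\ge t\ge1$, a real $\theta>0$, and a finite list of pairs $(H,R)$. Suppose that in each pair $R$ is a proper subset of the vertex set $U$ of the hypergraph $H$, and
\begin{equation}\label{eq:density}
|U\setminus R|\le\theta\left|\partial_tH\setminus\binom Rt\right|.
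\end{equation}
Then there is a family $\F\subseteq\binom{[n]}s$ of size $\Omega\big(n^{s-\theta\binom st}\big)$ with the following property: for each listed pair $(H,R)$, each embedding $\phi$ of $H$ in $\F$ and each $S\in\F$, we have $\phi^{-1}(S)\ne R$.
\end{lemma}

\begin{proof}
Choose $0<\eta<1$ so that $\eta\sum_{(H,R)}s^{|R|}\le1/2$. Let $G$ contain each $t$-subset of $[n]$ independently with probability $p=\eta n^{-\theta}$. A \emph{witness} for an $s$-set $S$ consists of a listed pair $(H,R)$ and an injection $\phi:U\to[n]$ such that
\[
\phi^{-1}(S)=R
\qquad\text{and}\qquad
\phi(T)\in G\ \text{ for all }T\in\partial_tH\setminus\binom Rt.
\]

Fix $S$ and a listed pair, and put $w=|U\setminus R|$ and $e=|\partial_tH\setminus\binom Rt|$. Since $1\le w\le\theta e$, we have $e\ge1$. The expected number of witnesses for $S$ using this pair is at most
\[
s^{|R|}n^wp^e=s^{|R|}\eta^en^{w-\theta e}\le\eta s^{|R|}.
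\]
So $S$ has no witness with probability at least $1/2$.

If $\phi^{-1}(S)=R$ and $T\not\subseteq R$, then $\phi(T)\not\subseteq S$. The existence of a witness is therefore independent of the event that $S$ is a \emph{clique}, meaning that $\binom St\subseteq G$. Let $\F$ be the family of $s$-element cliques with no witness. Then
\[
\E|\F|\ge\frac12\binom nsp^{\binom st}=\Omega\big(n^{s-\theta\binom st}\big).
\]
Fix $G$ for which $|\F|$ is at least its expectation.

Suppose that $(H,R)$ is listed, that $\phi$ embeds $H$ in $\F$, and that $\phi^{-1}(S)=R$ for some $S\in\F$. For every $T\in\partial_tH$ the set $\phi(T)$ lies in a clique, so $\phi(T)\in G$. This gives a witness for $S$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Put $v=2^k$, $U=2^{[k]}$, $H=H_U$, $R=E_1$ and $t=4$. Choose four members of $U$ uniformly and independently. The $k$ events ``all four lie in $E_j$'' are independent, and each has probability $1/16$. The probability that one of these events holds but the first does not is
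\begin{equation}\label{eq:four}
\frac{15}{16}-\Big(\frac{15}{16}\Big)^k>0.603,
\end{equation}
because $(15/16)^{17}<0.334$. The probability that two of the four members coincide is at most $6/v<0.001$. Hence
\[
\left|\partial_4H\setminus\binom R4\right|\ge\frac{0.6\,v^4}{24}=\frac{v^4}{40}.
\]
As $|U\setminus R|=v/2$, condition \eqref{eq:density} holds with $\theta=20/v^3$.

Apply Lemma~\ref{lem:random} with $s=\lfloor2v/3\rfloor$. The resulting family contains no $k$-Venn diagram, since one would give an embedding of $H$ with $\phi^{-1}(F_1)=R$. Its exponent is
\begin{equation}\label{eq:502}
s-\theta\binom s4\ge\frac{2v}3-1-\frac{20}{24}\Big(\frac23\Big)^4v=\frac{122}{243}v-1\ge0.502\,v,
\end{equation}
where the last inequality holds for all $v\ge2^{17}$.
\end{proof}

For large $t$ we can exclude all hypergraphs with a dense $t$-shadow at once.

\begin{corollary}\label{cor:dense}
Let $t\ge8$ and $r\ge t^2$ be integers. There is a downset on $[n]$ of size $\Omega(n^{(1-\varepsilon_t)r})$ in which no $r$-vertex hypergraph $H$ with $|\partial_tH|\ge\frac23r^t/t!$ embeds.
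\end{corollary}

\begin{proof}
Put $s=\lfloor r(1-(\ln t)/t)\rfloor$ and $\theta=2\,t!/r^{t-1}$. Then $t\le s<r$ and $(s/r)^t\le1/t$. List all pairs $(H,R)$ in which $H$ is a hypergraph on $[r]$ with $|\partial_tH|\ge\frac23r^t/t!$, and $R\subseteq[r]$ has size at most $s$. For each such pair,
\[
\left|\partial_tH\setminus\binom Rt\right|\ge\Big(\frac23-\frac1t\Big)\frac{r^t}{t!}\ge\frac{r^t}{2\,t!}=\frac r\theta,
\]
so \eqref{eq:density} holds. Lemma~\ref{lem:random} gives a family $\F$ with exponent
\[
s-\theta\binom st\ge s-2r\Big(\frac sr\Big)^t\ge r-\frac{r\ln t}t-1-\frac{2r}t\ge(1-\varepsilon_t)r.
\]
If a listed $H$ had an embedding $\phi$ in $\F$, then for any $S\in\F$ the pair $(H,\phi^{-1}(S))$ would be listed, contrary to the lemma. Finally, adding all subsets of members of $\F$ creates no new embeddings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
If a family shatters $r$ points, we can choose $k$ members that give these points $r$ distinct patterns. So the upper bound follows from the Sauer--Shelah lemma.

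For the lower bound, let $U\subseteq2^{[k]}$ have size $r$. Exactly $(2^t-1)^k$ ordered $t$-tuples of subsets of $[k]$ have empty intersection. Since $r^t\ge2^{kt-k/2^t}$, the proportion of tuples in $U^t$ with empty intersection is at most
\[
(1-2^{-t})^k\,2^{k/2^t}\le\exp\big(-(1-\ln2)k/2^t\big)\le e^{-5(1-\ln2)}<\frac14.
\]
Also $r\ge2^{k/2}\ge6t^2$, so the proportion with a repeated entry is at most $\binom t2/r\le1/12$. Every other tuple is an ordering of a member of $\partial_tH_U$. Thus $|\partial_tH_U|\ge\frac23r^t/t!$.

It follows that no $H_U$ with $|U|=r$ embeds in the downset given by Corollary~\ref{cor:dense}. Hence no $k$ of its members have $r$ non-empty regions. The last assertion of the theorem follows by letting $t\to\infty$ sufficiently slowly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
For $k\ge1280$, apply Theorem~\ref{thm:partial} with $r=2^k$ and $t=\lfloor\log_2(k/5)\rfloor$. Then $\varepsilon_t=O(\ln\ln k/\ln k)$. For $3\le k<1280$ the assertion is trivial once $C$ is large enough.
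\end{proof}

\section{The upper bound}

Throughout this section $k\ge3$ and $v=2^k$.

\subsection{Reduction to downsets}

A family $\F\subseteq2^Z$ \emph{strongly shatters} $S\subseteq Z$ if there is a \emph{base} $B\subseteq Z\setminus S$ such that $B\cup T\in\F$ for all $T\subseteq S$. The strongly shattered sets form a downset $\st(\F)$ on $Z$.

We have no control over the bases, but the next lemma shows that none is needed. Its matching step is a form of the reverse Sauer inequality (see \cite{BR}); we prove it directly.

\begin{lemma}\label{lem:transfer}
If $\st(\F)$ contains a $k$-Venn diagram, then so does $\F$.
\end{lemma}

\begin{proof}
Let $S_1,\dots,S_k\in\st(\F)$ form a Venn diagram, with bases $B_1,\dots,B_k$. For each $A\subseteq[k]$, choose a point $x_A$ that has pattern $A$ with respect to $S_1,\dots,S_k$. Put $C_A=\{j:x_A\in B_j\}$, and note that $C_A\cap A=\varnothing$. Consider the multilinear real polynomials
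\[
f_A(z_1,\dots,z_k)=\prod_{j\in C_A}z_j\prod_{j\notin A\cup C_A}(1-z_j).
\]
The polynomial $f_A$ equals $\pm\prod_{j\notin A}z_j$ plus terms of lower degree. So the $f_A$ are linearly independent as polynomials. Being multilinear, they are also independent as functions on $\{0,1\}^k$.

The square matrix $(f_A(\mathbf 1_P))_{A,P\subseteq[k]}$ is therefore non-singular. A non-zero term of its determinant gives a permutation $\pi$ of $2^{[k]}$ with $f_A(\mathbf 1_{\pi(A)})\ne0$ for all $A$. In other words,
\[
\pi(A)\setminus A=C_A\qquad\text{for all }A\subseteq[k].
\]

Define $F_j=B_j\cup\{x_A:j\in A\cap\pi(A)\}$. The second set in this union lies in $S_j$, so $F_j\in\F$. If $j\in A$, then $x_A\notin B_j$, so $x_A\in F_j$ exactly when $j\in\pi(A)$. If $j\notin A$, then $x_A\in F_j$ exactly when $j\in C_A$, which again holds exactly when $j\in\pi(A)$. Thus $x_A$ has pattern $\pi(A)$ with respect to $F_1,\dots,F_k$, and every pattern occurs.
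\end{proof}

\begin{proposition}\label{prop:reduction}
Let $\alpha\ge0$. If downsets on $N$ points with no $k$-Venn diagram have size $O(N^\alpha)$, then $V_k(n)=O(n^{(v-1+\alpha)/2})$.
\end{proposition}

\begin{proof}
Let $\F\subseteq2^{[n]}$ contain no $k$-Venn diagram, and put $y=\lfloor\sqrt n\rfloor$. For disjoint $Y,S\subseteq[n]$ with $|Y|=y$, define
\[
\F(Y,S)=\{B\subseteq Y:\ B\cup T\in\F|_{Y\cup S}\text{ for all }T\subseteq S\}.
\]
For $B\subseteq Y$, the fibre $\{F\setminus Y:F\in\F,\ F\cap Y=B\}$ shatters $S$ if and only if $B\in\F(Y,S)$. Applying Pajor's lemma to each fibre and summing over $B$ gives
\begin{equation}\label{eq:fibres}
|\F|\le\sum_{S\subseteq[n]\setminus Y}|\F(Y,S)|.
\end{equation}

If $\F(Y,S)$ shatters $T\subseteq Y$, then $\F$ shatters $T\cup S$, and hence $|T|+|S|\le v-1$. So a non-zero term of \eqref{eq:fibres} has $d=|S|\le v-1$, and by the Sauer--Shelah lemma it is at most $(y+1)^{v-1-d}$.

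Next we count the pairs $(Y,S)$ with $|S|=d$ and $\F(Y,S)\ne\varnothing$. Such a pair is determined by $Z=Y\cup S$ and the set $S\in\st(\F|_Z)$. The family $\F|_Z$ on $Z$ has no $k$-Venn diagram. By Lemma~\ref{lem:transfer}, neither does the downset $\st(\F|_Z)$. So the number of pairs is $O\big(\binom n{y+d}y^\alpha\big)$.

Average \eqref{eq:fibres} over all $Y$. Since
\[
\binom n{y+d}\Big/\binom ny\le\Big(\frac n{y+1}\Big)^d\le(y+1)^d,
\]
we obtain
\[
|\F|\le\sum_{d=0}^{v-1}(y+1)^d\,(y+1)^{v-1-d}\,O(y^\alpha)=O(y^{v-1+\alpha}).\qedhere
\]
\end{proof}

\subsection{Doubling and deleting blocks}

An \emph{$(m,b)$-packing} consists of families $\mathcal A_i^0,\mathcal A_i^1\subseteq2^{[k]}$, for $i\in[m]$, such that:
\begin{itemize}
\item each of the $2m$ families has $b$ members, and no set belongs to two of them;
\item for each $i$, every member of $\mathcal A_i^0$ is disjoint from every member of $\mathcal A_i^1$.
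\end{itemize}

Let $I_k$ be the hypergraph on $2^{[k]}$ whose edges are the families in which every two members intersect. Each $E_j=\{A:j\in A\}$ is an edge. If $\phi$ embeds $I_k$ in a downset, then $\phi(E_1),\dots,\phi(E_k)$ belong to that downset and form a $k$-Venn diagram. So the next proposition applies to every downset with no $k$-Venn diagram.

\begin{proposition}\label{prop:walk}
Suppose that an $(m,b)$-packing exists, where $m,b\ge1$. If $I_k$ does not embed in the downset $\Delta\subseteq2^{[N]}$, then
\[
|\Delta|=O\big(N^{v-1-b\sqrt m/4}\big).
\]
\end{proposition}

\begin{proof}
Put $a=v-1-mb$, which is non-negative because $2mb\le v$. For $p,q\ge0$ with $p+q\le m$, consider sequences
\[
(x;\ y_1,\dots,y_p;\ z_1^0,z_1^1,\dots,z_q^0,z_q^1),
\qquad x\in[N]^a,\quad y_i,z_i^0,z_i^1\in[N]^b.
\]
Repeated entries are allowed. Call such a sequence \emph{valid of type $(p,q)$} if, for every $\omega\in\{0,1\}^q$, the set of all entries of $x,y_1,\dots,y_p,z_1^{\omega_1},\dots,z_q^{\omega_q}$ belongs to $\Delta$. Let $h(p,q)$ be the number of valid sequences of type $(p,q)$.

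Every member of $\Delta$ has at most $v-1$ points, since otherwise $I_k$ would embed. A sequence of type $(m,0)$ has length $v-1$. So every non-empty member of $\Delta$ is the set of entries of a valid sequence of this type, and
\begin{equation}\label{eq:start}
|\Delta|\le1+h(m,0).
\end{equation}

\emph{Step 1: the random walk.}
Let $p\ge1$. For a valid sequence $\sigma$ of type $(p-1,q)$, let $d(\sigma)$ be the number of blocks $y_p$ that extend it to a valid sequence of type $(p,q)$. Since $\Delta$ is a downset, $h(p,q)=\sum_\sigma d(\sigma)$. A pair $(z_{q+1}^0,z_{q+1}^1)$ extends $\sigma$ to a valid sequence exactly when both blocks are counted by $d(\sigma)$. Hence $h(p-1,q+1)=\sum_\sigma d(\sigma)^2$, and the Cauchy--Schwarz inequality gives
\[
h(p,q)\le h(p-1,q)^{1/2}\,h(p-1,q+1)^{1/2}.
\]
Iterating $m$ times, we get
\begin{equation}\label{eq:walk}
h(m,0)\le\prod_{q=0}^mh(0,q)^{\binom mq2^{-m}}.
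\end{equation}

\emph{Step 2: a valid sequence of type $(0,q)$ has at most $v-1$ distinct entries.}
Suppose not, and choose $v$ positions with distinct entries. For each $i\le q$ and $\epsilon\in\{0,1\}$, give the chosen positions in the block $z_i^\epsilon$ distinct labels from $\mathcal A_i^\epsilon$. Assign the unused subsets of $[k]$ bijectively to the chosen positions in $x$. Every $A\subseteq[k]$ now labels exactly one chosen position. Let $\phi(A)$ be the entry in that position.

An edge $E$ of $I_k$ cannot contain both a label used in $z_i^0$ and a label used in $z_i^1$, because these labels are disjoint sets. So for some $\omega$ the set $\phi(E)$ consists of entries of $x,z_1^{\omega_1},\dots,z_q^{\omega_q}$. By validity, $\phi$ embeds $I_k$ in $\Delta$, a contradiction.

\emph{Step 3: counting.}
A sequence of type $(0,q)$ has length $a+2qb=v-1-b(m-2q)$. Together with Step 2, this gives
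\[
h(0,q)=O\big(N^{v-1-b\max(m-2q,\,0)}\big).
\]
Let $W$ be a sum of $m$ independent uniformly random signs. Substituting in \eqref{eq:walk}, we obtain
\[
h(m,0)=O\big(N^{v-1-b\,\E\max(W,0)}\big).
\]
We have $\E W^2=m$ and $\E W^4\le3m^2$. H\"older's inequality $\E W^2\le(\E|W|)^{2/3}(\E W^4)^{1/3}$ then gives $\E|W|\ge\sqrt{m/3}$. So $\E\max(W,0)=\frac12\E|W|\ge\sqrt m/4$, and the proposition follows from \eqref{eq:start}.
\end{proof}

\begin{lemma}\label{lem:packing}
There is an $(m,b)$-packing with $b\sqrt m\ge8\Gamma_k$.
\end{lemma}

\begin{proof}
Put $\ell=\lfloor k/3\rfloor$, $u=\lfloor k/2\rfloor$, $P=\binom k\ell$, $Q=\binom u\ell$ and $b=\lceil Q/2\rceil$. We build the packing greedily from $\ell$-subsets of $[k]$.

Suppose that fewer than $P/4$ of these subsets have been used. Choose a uniformly random pair $(J^0,J^1)$ of disjoint $u$-subsets of $[k]$. The expected number of used sets contained in $J^0$ or in $J^1$ is less than $2\cdot Q/4=Q/2$. So for some choice, each of $J^0$ and $J^1$ contains at least $b$ unused $\ell$-sets. Take $b$ from each as the next pair of families.

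When the process stops, $2mb\ge P/4$. Hence $mb^2\ge Pb/8\ge PQ/16=(8\Gamma_k)^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
By Proposition~\ref{prop:walk} and Lemma~\ref{lem:packing}, a downset on $N$ points with no $k$-Venn diagram has size $O(N^{v-1-2\Gamma_k})$. This exponent is positive because $\Gamma_k\le v/32$. Proposition~\ref{prop:reduction} now gives $V_k(n)=O(n^{v-1-\Gamma_k})$.
\end{proof}

\section{Typical forbidden configurations}

\begin{proof}[Proof of Theorem~\ref{thm:AS}]
With probability tending to $1$, each of the $2^k$ possible rows occurs $(1+o(1))v/2^k$ times in $M$. We show that this property implies both conclusions.

\emph{The value of $X(M)$.}
Put $d=2^{k-1}$. We first check that a product of $d$ factors of the same type contains a $k$-Venn diagram.

For singleton factors, assign one factor to each complementary pair $\{A,[k]\setminus A\}$, and choose two points $x,x'$ in its part. The $j$th set uses $\{x\}$ if $j\in A$, and $\{x'\}$ otherwise. Then $x$ and $x'$ have patterns $A$ and $[k]\setminus A$. Taking complements handles the second type of factor.

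For chains, assign one factor to each $A\subseteq[k-1]$, and choose three consecutive members $D$, $D\cup\{x\}$ and $D\cup\{x,x'\}$ of that chain. The $j$th set uses the third if $j\in A$, the second if $j=k$, and the first otherwise. Then $x'$ and $x$ have patterns $A$ and $A\cup\{k\}$.

Let $\mu$ be the largest multiplicity of a row of $M$. Any $(\mu+2)d$ factors include $\mu$ disjoint groups, each made of $d$ factors of one type, because greedy grouping leaves at most $3(d-1)$ factors unused. Their product thus has $k$ members with at least $\mu$ points in every region, so it contains $M$. Therefore
\[
v/2\le X(M)\le(\mu+2)d=\big(\tfrac12+o(1)\big)v.
\]

\emph{The lower bound on $\forb(n,M)$.}
Let $H$ be the hypergraph whose vertex set $U$ consists of the $v$ row indices of $M$, and whose edges $E_1,\dots,E_k$ are the supports of the columns. A copy of $M$ in a family $\F$ gives an embedding $\phi$ of $H$ with $\phi^{-1}(S)=E_1$ for some $S\in\F$.

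By \eqref{eq:four} and the assumption on multiplicities,
\[
|U\setminus E_1|=\big(\tfrac12+o(1)\big)v
\qquad\text{and}\qquad
\left|\partial_4H\setminus\binom{E_1}4\right|\ge(0.603-o(1))\frac{v^4}{24}.
\]
For large $v$, condition \eqref{eq:density} therefore holds with $t=4$, $R=E_1$ and $\theta=20/v^3$. Lemma~\ref{lem:random} and \eqref{eq:502} give $\forb(n,M)=\Omega(n^{0.502v})$.

If $k\ge1280$, put $t=\lfloor\log_2(k/5)\rfloor$. For large $v$,
\[
\frac{t!\,|\partial_tH|}{v^t}=1-(1-2^{-t})^k+o(1)\ge1-e^{-5}-o(1)>\frac23.
\]
So Corollary~\ref{cor:dense} gives $\forb(n,M)=\Omega(n^{(1-\varepsilon_t)v})$. If $k<1280$, then $\beta_k=0.502$ once $C$ is large enough.
\end{proof}

\section{What remains open}

Conjecture \eqref{eq:conj} remains open for $4\le k\le16$. For large $k$, it remains to find the second-order term of the exponent, which we have placed between $1.61^k$ and $2^k\log\log k/\log k$ up to constant factors.

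Proposition~\ref{prop:walk} embeds all of $I_k$, which is much more than a Venn diagram. No argument that does this can save more than $O(k\,3^{k/2})$ in the exponent. To see this, let $k$ be large and put $t=\lfloor\frac12(4/3)^{k/2}\rfloor$. Then $t$ independent uniformly random subsets of $[k]$ are distinct and pairwise intersecting with probability at least
\[
1-\binom t2\big((3/4)^k+2^{-k}\big)\ge\frac34.
\]
So Corollary~\ref{cor:dense}, with $r=2^k$, gives downsets of size $\Omega\big(n^{2^k-O(k3^{k/2})}\big)$ in which $I_k$ does not embed. For $I_k$, the saving therefore lies between $\Omega(1.61^k)$ and $O(1.74^k)$. For Venn diagrams we do not know whether the saving is $2^{k-o(k)}$.

\end{document}
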